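\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\Adj}{\operatorname{Adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\gU}{\mathfrak{U}}
\newcommand{\gX}{\mathfrak{X}}
\newcommand{\gZ}{\mathfrak{Z}}
\newcommand{\ue}{\mathbf{e}}
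\newcommand{\uv}{\mathbf{v}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\newcommand{\uX}{\mathbf{X}}
\newcommand{\uY}{\mathbf{Y}}

\begin{document}

\title[Expansions in the ring of approximation triples]
{Asymptotic expansions in the ring of approximation triples of an
arbitrary extremal real number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy and Villani described the ring of sequences generated over $\bQ$
by the approximation triples of an extremal real number, assuming
that these triples have determinant one. We remove this assumption,
allow complex coefficients, and show that each element of the ring
has a complete asymptotic expansion with exponents in a half-strip.
We find the order of the largest cancellation that occurs in a given
degree, and we sharpen their dimension estimate to an asymptotic
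formula. As an application we show that, for every extremal number
$\xi$ and every $n\ge2$, Mahler's exponent $w_n(\xi)$ is strictly
larger than $n$ and belongs to $\bQ(\sqrt5)$.
\end{abstract}

\maketitle

\section{Introduction}

Put $\gamma=(1+\sqrt5)/2$. A real number $\xi$ with
$[\bQ(\xi):\bQ]>2$ is called \emph{extremal} if, for some $c>0$ and
all $X\ge1$, the inequalities
\[
 |x_0|\le X,\quad |x_0\xi-x_1|\le cX^{-1/\gamma},\quad
 |x_0\xi^2-x_2|\le cX^{-1/\gamma}
\]
have a non-zero integer solution. By a theorem of H.~Davenport and
W.~M.~Schmidt \cite{DS}, the exponent $1/\gamma$ cannot be increased.
D.~Roy \cite{Ra,Rb} showed that extremal numbers exist, the simplest
being the Fibonacci continued fractions. They are all transcendental.

Let $w_n(\xi)$ be the supremum of the numbers $w$ such that
$|P(\xi)|\le\|P\|^{-w}$ for infinitely many $P\in\bZ[T]$ of degree at
most $n$, where $\|P\|$ is the height of $P$. For extremal $\xi$, we
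have $w_1(\xi)=1$ and $w_2(\xi)=\gamma^3\simeq4.236$ by \cite{Rb},
and J.~Schleischitz \cite{Sch} proved that $w_3(\xi)=\gamma^3$. Upper
bounds in every degree are due to B.~Adamczewski and Y.~Bugeaud
\cite{AB} and to Roy \cite{Rm}, and special families are studied in
\cite{RZ,Rx}. For $n\ge5$, we know of no earlier lower bound better
than Dirichlet's $w_n(\xi)\ge n$.

With such questions in view, Roy and \'E.~Villani \cite{RV}
introduced the ring $\cR$ of sequences generated over $\bQ$ by the
approximation triples of $\xi$. They assume that these triples,
viewed as symmetric matrices, lie in $\mathrm{SL}_2(\bZ)$, which
excludes some extremal numbers. Their main result
\cite[Theorem 2.10]{RV} gives a basis of the space $\cR_{\le d}$ of
elements of degree at most $d$, with the leading term of each basis
element. It shows that a non-zero element of $\cR_{\le d}$ grows like
$\gH^\alpha$ with $\alpha\in\bZ[\gamma]$ and $0\le\alpha\le d$, where
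$\gH$ is the sequence of heights of the triples. They deduce that the
elements with $\alpha\le\delta$ form a space whose dimension has
order $1+(d\delta)^{3/2}$ \cite[Theorem 5.1]{RV}.

In Section \ref{sec:ring} we extend their main result to all extremal
numbers and to complex coefficients (Theorem \ref{thm:main}). Leading
terms may then cancel, so we need complete asymptotic expansions. We
show that the smallest order of growth in degree $d$ is $\gH^\beta$
with
\[
 -72d^2\le\beta\le-d^2/3.
\]
The principal new fact is that the exponents in each expansion have
bounded Galois conjugates, and we obtain the exact bound. This lets
us count the linear conditions in an auxiliary construction with a
bounded error. In Section \ref{sec:poly} we deduce that $\cR$
accounts, up to an arbitrarily small error in the exponents, for all
successive minima attached to $1,\xi,\dots,\xi^n$, and that
\[
 w_n(\xi)>n\quad\text{for every extremal $\xi$ and every $n\ge2$.}
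\]
The gain comes from the irregularities in the distribution of the
multiples of $\gamma$ modulo~$1$. The required counting results are
proved in Section \ref{sec:comb}. In Section \ref{sec:applic} we
replace the dimension estimate of \cite{RV} by an asymptotic formula.
Finally, Section \ref{sec:complement} shows that
$w_n(\xi)\in\bQ(\sqrt5)$. We do not obtain the value of $w_n(\xi)$
for any $n\ge4$.

\section{The ring of approximation triples}
\label{sec:ring}

\subsection{Normalized sequences}
We fix an extremal number $\xi$, identify $(x_0,x_1,x_2)$ with
$\left(\begin{smallmatrix}x_0&x_1\\x_1&x_2\end{smallmatrix}\right)$,
and put $\ue(T)=(1,T)^t$ and
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
By \cite[Theorem 5.1]{Rb} and \cite[Corollary 4.3]{Rd} (see
\cite[\S2.2]{RV}), there are points
$\ux_k=(x_{k,0},x_{k,1},x_{k,2})\in\bZ^3$ $(k\ge0)$ such that
$H_k=|x_{k,0}|\ge1$ tends to infinity and
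\begin{gather}
 H_{k+1}\asymp H_k^\gamma,\quad
 \ux_k=x_{k,0}\,\ue(\xi)\ue(\xi)^t+O(H_k^{-1}),\quad
 1\le|\det\ux_k|\ll1,\label{eq:E}\\
 \ux_{k+2}=\rho_k\,\ux_{k+1}M_{k+1}\ux_k
 \quad\text{with }\rho_k\in\bQ^*.\label{eq:rec}
\end{gather}
Here $M_k$ is alternately a fixed rational matrix, neither symmetric
nor skew-symmetric, and its transpose. After scaling, we may write
$M_k=S+(-1)^kJ$ with $S\ne0$ rational and symmetric. We set
\[
 \Delta=\det S,\quad D=\det M_k=\Delta+1\ne0,\quad
 \theta=\ue(\xi)^tS\ue(\xi)\ne0.
\]
Choose complex square roots $\eta_0$ of $D\det\ux_0$ and $\eta_1$ of
$D\det\ux_1$, and define $\eta_{k+2}=\rho_k\eta_{k+1}\eta_k$. Then
$\eta_k^2=D\det\ux_k$, and the matrices $\uy_k=\ux_k/\eta_k$ satisfy
\[
 \det\uy_k=1/D\et\uy_{k+2}=\uy_{k+1}M_{k+1}\uy_k.
\]
We call $(\ux_k)$ \emph{normalized} if $\det\ux_k$ and $\rho_k$
depend only on $k$ modulo $3$.

\begin{lemma}
Every extremal number admits a normalized sequence. For such a
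sequence, $\eta_{k+6}=\eta_k$.
\end{lemma}

\begin{proof}
The $\eta_k$ take finitely many values, and
$\eta_{k+3}/\eta_k=\rho_{k+1}\rho_k\eta_{k+1}^2$ is rational. So, for
a suitable integer $c\ge1$, the matrices $c\,\eta_{(k\bmod3)}\uy_k$
are bounded non-zero integer multiples of the $\ux_k$. They form a
normalized sequence. For any normalized sequence,
$\eta_{k+3}/\eta_k$ equals $\pm1$ and has period $3$, whence the
second assertion.
\end{proof}

From now on $(\ux_k)$ is normalized, and $\eta_i$ is extended to
$i\in\bZ$ by periodicity. Let $\gS$ be the ring of complex sequences
modulo those of finite support. As in \cite{RV}, the symbols $\sim$,
$\ll$, $\asymp$ refer to large indices. For $i\in\bZ$, let
$\gX^{(i)}=(\gX_0^{(i)},\gX_1^{(i)},\gX_2^{(i)})\in\gS^3$ be the
class of $(\ux_{6k+i})_k$, and put
\[
 \gH=|\gX_0^{(0)}|\et\cR=\bQ[\gX^{(0)},\gX^{(-1)}].
\]
We write $\cR_{\le d}$ for the set of values at
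$(\gX^{(0)},\gX^{(-1)})$ of the polynomials of degree at most $d$ in
$\bQ[\uX,\uX^*]$, where $\uX$ and $\uX^*$ are triples of
indeterminates. Under the hypothesis of \cite{RV}, one may take
$\eta_k$ constant, and this whole section then holds with their
sequences $(\ux_{2k+i})_k$ as well.

\subsection{A basis over $\bQ$}
Let $f(0)=f(1)=1$ and $f(i+2)=f(i+1)+f(i)$. Let $E_d$ be the set of
numbers which can be written as
\begin{equation}\label{eq:Ed}
 \alpha=\gamma^{-i_1}+\dots+\gamma^{-i_s}\quad\text{with}\quad
 s,i_1,\dots,i_s\ge0,\quad f(i_1)+\dots+f(i_s)\le d,
\end{equation}
and let $s_d(\alpha)$ be the largest possible $s$. The purely
combinatorial Theorem 2.1 of \cite{RV} gives
\begin{equation}\label{eq:count}
 \sum_{\alpha\in E_d}(2s_d(\alpha)+1)=(4d^3+6d^2+8d+3)/3.
\end{equation}
Let $\Phi$ be the difference of the off-diagonal entries of
$\uX M_0\uX^*$. The polynomials
\begin{equation}\label{eq:gen}
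 \det\uX-\det\ux_0,\quad\det\uX^*-\det\ux_2,\quad\Phi(\uX,\uX^*)
\end{equation}
vanish at $(\gX^{(0)},\gX^{(-1)})$. Once the sequence is normalized,
the argument of Roy and Villani applies and yields the following.

\begin{proposition}\label{prop:Q}
The polynomials \eqref{eq:gen} generate the kernel of
$\bQ[\uX,\uX^*]\to\cR$. The space $\cR_{\le d}$ has a basis
$(\gM_{\alpha,j})$, indexed by $\alpha=m+m'/\gamma\in E_d$ and
$0\le j\le2s_d(\alpha)$, with
\[
 \gM_{\alpha,j}\sim\xi^j\theta^{-s_d(\alpha)}
 \big(\theta\gX_0^{(0)}\big)^m\big(\theta\gX_0^{(-1)}\big)^{m'}.
\]
A non-trivial rational combination $\gA$ of these elements satisfies
$|\gA|\asymp\gH^\alpha$, where $\alpha$ is the largest index that
occurs.
\end{proposition}

\begin{proof}
By \eqref{eq:rec} and the normalization, $\gX^{(i)}$ is bilinear over
$\bQ$ in $\gX^{(i+1)}$ and $\gX^{(i+2)}$. So the coordinates of
$\gX^{(-i)}$ lie in $\cR_{\le f(i)}$ for $i\ge0$. Moreover
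$x_{k,j}\sim\xi^jx_{k,0}$ and
$\theta x_{k+2,0}\sim\rho_k(\theta x_{k+1,0})(\theta x_{k,0})$. Given
\eqref{eq:Ed} with $s=s_d(\alpha)$, we can therefore take for
$\gM_{\alpha,j}$ a rational multiple of
$\prod_l\gX_{j_l}^{(-i_l)}$, where $j_1+\dots+j_s=j$. The last
assertion, and with it the linear independence, follows from the
transcendence of $\xi$.

The forms $\det\uX$, $\det\uX^*$, $\Phi$ are a regular sequence by
\cite[Lemma 2.8]{RV}, whose proof uses only $M_0\ne0$. Hence so are
the homogenizations of \eqref{eq:gen}, and the quotient by the latter
has Hilbert series $(1-T^2)^3/(1-T)^7$. The coefficient of $T^d$ is
the number \eqref{eq:count}. It bounds the dimension of the space of
polynomials of degree at most $d$ modulo \eqref{eq:gen}, and the
remaining assertions follow.
\end{proof}

\subsection{Asymptotic expansions}
Put $K=J^{-1}S$, $S'=\diag(1,\Delta)$, $M'_k=S'+(-1)^kJ$ and
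$\Pi=\diag(1,0)$. Let $g$ be the matrix with columns $\ue(\xi)$ and
$K\ue(\xi)$. Since $SJS=\Delta J$, we have
\begin{equation}\label{eq:g}
 \det g=\theta,\quad g^tJg=\theta J,\quad g^tSg=\theta S'.
\end{equation}
Thus the symmetric matrices $\uz_k=\theta g^{-1}\uy_k(g^{-1})^t$ have
determinant $1/D$ and satisfy
\begin{equation}\label{eq:z}
 \begin{gathered}
 \uz_{k+2}=\uz_{k+1}M'_{k+1}\uz_k=\uz_kM'_k\uz_{k+1},\\
 \uz_k=\theta\eta_k^{-1}x_{k,0}\Pi+O(H_k^{-1}).
 \end{gathered}
\end{equation}

Let $\cK$ be the field of formal series
$F=\sum_{\beta\in\bZ[\gamma]}c_\beta U^\beta$, with $c_\beta\in\bC$,
having finitely many non-zero terms with $\beta>b$ for each real $b$.
The \emph{exponents} of $F$ are the $\beta$ with $c_\beta\ne0$. The
largest one is denoted by $\nu(F)$, with $\nu(0)=-\infty$.

Suppose given complex numbers $U_k$ with $U_{k+2}=U_{k+1}U_k$ and
$|U_k|\asymp H_k$. For $\beta=p+m\gamma$, let $\gU^\beta$ be the
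class of $(U_{6k}^pU_{6k+1}^m)_k$, so that
$|\gU^\beta|\asymp\gH^\beta$. We say that $\gA\in\gS$ has
\emph{expansion} $F$ if
\[
 \Big|\gA-\sum_{\beta>b}c_\beta\gU^\beta\Big|\ll\gH^b
 \quad\text{for each }b\in\bR.
\]
Expansions are unique and are compatible with sums and products. The
next result is a matrix analogue of the monomial normal form of trace
maps at infinity (see \cite{Ca}).

\begin{proposition}\label{prop:exp}
The $U_k$ can be chosen so that, for each $i\in\bZ$, the sequence
$(\uz_{6k+i})_k$ has an expansion
\begin{equation}\label{eq:Z}
 Z_i=U^{\gamma^i}\Pi+
 U^{-\gamma^i}G_i\big(U^{-2\gamma^i},U^{-2\gamma^{i+1}}\big).
\end{equation}
Here $G_i$ is a symmetric matrix over $\bQ[[u,v]]$ which depends only
on $\Delta$ and on the parity of $i$, and whose diagonal does not
depend on $i$.
\end{proposition}

\begin{proof}
For large $k$, write
\begin{equation}\label{eq:ar}
 \uz_k=\big(a_k,\ (-1)^ka_kr_k,\ a_kr_k^2+(Da_k)^{-1}\big).
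\end{equation}
Then $|a_k|\asymp H_k$ and $r_k=O(H_k^{-2})$. Put
$B(x,y)=1-x-y-\Delta xy$ and $B_k=B(r_k,r_{k+1})$. The first column
of $\uz_{k+2}=\uz_kM'_k\uz_{k+1}$ gives
\[
 a_{k+2}=a_{k+1}a_kB_k\et
 r_k=r_{k+2}+\frac{1+\Delta r_{k+1}}{Da_k^2B_k}.
\]
The numbers
$\epsilon_k=-\sum_{j\ge0}(-1)^jf(j)\log B_{k+j}$ are $O(H_k^{-2})$
and satisfy $\epsilon_{k+2}=\epsilon_{k+1}+\epsilon_k+\log B_k$. So
$U_k=a_ke^{-\epsilon_k}$ satisfies $U_{k+2}=U_{k+1}U_k$. With
$u_k=U_k^{-2}$, we obtain
\begin{equation}\label{eq:system}
 r_k=r_{k+2}+u_ke^{-2\epsilon_k}\frac{1+\Delta r_{k+1}}{DB_k},
 \qquad\epsilon_k=\epsilon_{k+2}-\epsilon_{k+1}-\log B_k.
\end{equation}

Give $u$ and $v$ the weights $1$ and $\gamma$. The substitution
$(\sigma F)(u,v)=F(v,uv)$ multiplies weights by $\gamma$. On pairs of
series of $\bQ[[u,v]]$ without constant term, consider the map
$(R,E)\mapsto(R',E')$ given by
\[
 R'=\sigma^2R+ue^{-2E}\frac{1+\Delta\sigma R}{DB(R,\sigma R)},
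 \qquad E'=\sigma^2E-\sigma E-\log B(R',\sigma R').
\]
If two pairs agree in weights $<w$, where $w\ge1$, then their images
agree in weights $<w+1/\gamma$. So there is a unique fixed point
$(R,E)$. Suppose that $r_k$ and $\epsilon_k$ differ by $O(|u_k|^w)$
from the values at $(u_k,u_{k+1})$ of the parts of weight $<w$ of $R$
and $E$. Since $u_{k+2}=u_ku_{k+1}$ and
$|u_{k+1}|\asymp|u_k|^\gamma$, the two equations \eqref{eq:system},
used in turn, give the same statement for $w+1/\gamma$. It is true
for $w=1$, and hence for all $w$.

Setting $u=0$ in the equation for $R$ gives $R(0,v)=0$. Setting
$v=0$, and then $u=0$, in the equation for $E$ gives
\[
 E(u,0)=-\log(1-R(u,0)),\quad
 E(0,v)=-E(v,0)-\log(1-R(v,0))=0.
\]
Thus $u$ divides $R$ and $E$, and \eqref{eq:Z} follows from
\eqref{eq:ar}.
\end{proof}

It follows that every element of $\cR$ has an expansion. To keep
track of the coefficients, put $\chi(p+m\gamma)=\eta_0^p\eta_1^m$.
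For a subfield $k$ of $\bC$, let $\cK_k$ be the ring of series with
$c_\beta\in\chi(\beta)k$ for all $\beta$. The character $\chi$ is
rational on $2\bZ[\gamma]$, we have $\chi(\gamma^i)\in\bQ^*\eta_i$,
and the exponents of $Z_i$ lie in $\gamma^i+2\bZ[\gamma]$. Therefore
$\eta_iZ_i$ has entries in $\cK_\bQ$, and the elements of $\cR$ have
expansions in $\cK_{\bQ(\xi)}$. If $c_1,\dots,c_r\in\bC$ are linearly
independent over $k$, then clearly
\begin{equation}\label{eq:descent}
 \nu(c_1F_1+\dots+c_rF_r)=\max_l\nu(F_l)
 \quad\text{for }F_1,\dots,F_r\in\cK_k.
\end{equation}

\subsection{Location of the exponents}
Let $\bar\beta$ denote the conjugate of $\beta\in\bZ[\gamma]$, so
that $\bar\gamma=-1/\gamma$. Both bounds below are attained by the
leading exponent $\gamma^i$.

\begin{proposition}\label{prop:strip}
Each exponent $\beta$ of an entry of $Z_i$ satisfies
$\beta\le\gamma^i$ and $|\bar\beta|\le\gamma^{-i}$.
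\end{proposition}

\begin{proof}
The first bound is clear. Fix a transcendental real number $s$, and
put $\phi(\beta)=\beta+s\bar\beta$ and $l_i=\phi(\gamma^i)$. The
$l_i$ are non-zero, are positive for large $i$, and satisfy
$l_{i+2}=l_{i+1}+l_i$. In particular, no two consecutive ones are
negative. We claim that $\phi\le|l_i|$ on the exponents of $Z_i$. By
\eqref{eq:z},
\[
 Z_i=\Adj(M'_{i+1})\Adj(Z_{i+1})Z_{i+2}.
\]

Suppose first that $l_{i+1},l_{i+2}>0$, as is the case for large $i$.
Then $l_{i+3}>0$ too. For $j=i+1,i+2$, formula \eqref{eq:Z} shows
that $\phi\le-l_j$ on the exponents of $Z_j-U^{\gamma^j}\Pi$. Since
$\Adj(\Pi)\Pi=0$, we get $\phi\le|l_{i+2}-l_{i+1}|=|l_i|$ on those of
$Z_i$. In the remaining case $l_{i+1}$ and $l_{i+2}$ have opposite
signs. Then the claim for $i+1$ and $i+2$ gives
$\phi\le|l_{i+1}|+|l_{i+2}|=|l_i|$. So the claim holds by descending
induction.

Thus $\beta+s\bar\beta\le|\gamma^i+s\bar\gamma^i|$ for each exponent
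$\beta$ of $Z_i$. Dividing by $|s|$ and letting $s\to\pm\infty$ gives
the result.
\end{proof}

\subsection{Conclusion}
Let $\widehat w_n(\xi)$ be the supremum of the $w$ such that, for all
large $H$, some non-zero $P\in\bZ[T]_{\le n}$ has $\|P\|\le H$ and
$|P(\xi)|\le H^{-w}$. Gel'fond's criterion, in the form of
\cite[Theorem 2b]{DS}, gives
\begin{equation}\label{eq:DS}
 \widehat w_n(\xi)\le2n-1.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\xi$ be any extremal number, let $d\ge1$, and let
$\bC\cR_{\le d}$ be the complex span of $\cR_{\le d}$ in $\gS$.
\begin{itemize}
\item[(i)] The $(4d^3+6d^2+8d+3)/3$ elements $\gM_{\alpha,j}$ form a
basis of $\cR_{\le d}$ over $\bQ$ and of $\bC\cR_{\le d}$ over $\bC$.
The polynomials \eqref{eq:gen} generate the kernel of
$\bC[\uX,\uX^*]\to\gS$.
\item[(ii)] Each non-zero $\gA\in\bC\cR_{\le d}$ has a non-zero
expansion, whose exponents satisfy $\beta\le d$ and
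$|\bar\beta|\le\gamma d$. If $\nu(\gA)$ is the largest of them, then
$|\gA|\asymp\gH^{\nu(\gA)}$.
\item[(iii)] The least value of $\nu(\gA)$ for these $\gA$ lies
between $-72d^2$ and $-d^2/3$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\gA$ be a non-zero element of the tensor product
$\bC\otimes_\bQ\cR_{\le d}$, and let $\nu(\gA)\ge-\infty$ be the
value of $\nu$ on the expansion of its image in $\gS$. We show that
$\nu(\gA)\ge-72d^2$.

For $i=0,-1$, form the matrices
$\gZ^{(i)}=\theta^{-1}\Adj(g)\gX^{(i)}\Adj(g)^t$ over
$\bC\otimes\cR$. Their expansions are $\eta_iZ_i$. As this linear
substitution is invertible, $\gA=F(\gZ^{(0)},\gZ^{(-1)})$ for a
complex polynomial $F$ of degree at most $d$. Decompose $F$ along a
$\bQ$-basis of the span of its coefficients. By \eqref{eq:descent}
with $k=\bQ$, we are reduced to the case where $F$ is rational. Then
$\theta^d\gA=P(\xi)$ for some non-zero $P\in\cR_{\le d}[T]$ of degree
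at most $2d$. By Proposition \ref{prop:Q}, a fixed integer multiple
of $P$ is represented by a sequence of polynomials $P_k\in\bZ[T]$
with $0<\|P_k\|\ll H_{6k}^d$. If $\nu(\gA)\le-b<0$, then
$|P_k(\xi)|\ll H_{6k}^{-b}$. Since
$H_{6k+6}\asymp H_{6k}^{\gamma^6}$, this gives
$\widehat w_{2d}(\xi)\ge b/(\gamma^6d)$. So \eqref{eq:DS} yields
$b\le4\gamma^6d^2<72d^2$.

With Propositions \ref{prop:Q} and \ref{prop:strip}, this proves (i),
(ii) and the lower bound in (iii). The number of finite values of
$\nu$ on $\bC\cR_{\le d}$ equals the dimension of that space. Two
such values $\beta\ne\beta'$ satisfy
$|\beta-\beta'|\ge|\bar\beta-\bar\beta'|^{-1}\ge(2\gamma d)^{-1}$.
Hence the least one is at most
$d-(2d^2+3d+4)/(3\gamma)\le-d^2/3$.
\end{proof}

We now identify $\bC\otimes\cR$ with a subring of $\cK$, and put
$\overline\cR=\Qbar\otimes\cR$. Algebraic numbers that are linearly
independent over $\bQ$ remain so over $\bQ(\xi)$. Hence
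\eqref{eq:descent} and Proposition \ref{prop:Q} give
\begin{equation}\label{eq:Liouville}
 \nu(\gA)\ge0\quad\text{for each non-zero }\gA\in\overline\cR.
\end{equation}

\section{Approximation in arbitrary degree}
\label{sec:poly}

We fix $n\ge2$. We shall construct approximants of Hermite--Pad\'e
type in $\cK$ and then specialize them, as is done for Mahler
functions of one variable, for instance in \cite{AR}.

\subsection{Two counting results}
Let $N(\delta,\tau)$ be the number of $\alpha\in\bZ[\gamma]$ with
$0<\alpha\le\delta$ and $|\bar\alpha|\le\tau$. The next two
statements are proved in Section \ref{sec:comb}.

\begin{proposition}\label{prop:rep}
There is a constant $c_n$ such that, for each $\tau>0$, all but at
most $c_n$ of the $\alpha\in\bZ[\gamma]$ with $\alpha>0$ and
$|\bar\alpha|\le\tau$ can be written as
\begin{equation}\label{eq:rep}
 \alpha=\gamma^{i_1}+\dots+\gamma^{i_s}\quad\text{with}\quad
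 i_l\in\bZ,\quad s\ge n,\quad
 \gamma^{-i_1}+\dots+\gamma^{-i_s}\le\tau.
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:disc}
Let $\delta>0$. As $\tau\to\infty$, we have
$N(\delta,\tau)\sim2\delta\tau/\sqrt5$. If
$2\delta\notin\bZ[\gamma]$, then
$|nN(\delta,\tau)-N(n\delta,\tau)|$ is unbounded.
\end{proposition}

\subsection{A module of polynomials}
Fix a square root $\omega$ of $-\Delta$, put $\uw=(1,\omega)^t$, and
let $\uY=(Y_0,Y_1)^t$ be a pair of indeterminates. For $i\in\bZ$,
define
\[
 t_i=\tr(Z_iS'),\quad\Lambda_i=\uY^tS'Z_i\uw,\quad
 \Lambda_i^*=\uY^tJZ_i\uw.
\]
Their leading terms are $U^{\gamma^i}$, $U^{\gamma^i}Y_0$ and
$-U^{\gamma^i}Y_1$. Let $A=\Qbar[t_i\,;\,i\in\bZ]$, and let $\cM$ be
the $A$-module generated by the products of $n$ of the forms
$\Lambda_i,\Lambda_i^*$ $(i\in\bZ)$, with repetitions allowed. It
depends only on $n$ and $\omega$, and all the series involved have
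algebraic coefficients. For a form $P$ of degree $n$, we write
$P[j]\in\cK$ for the coefficient of $Y_0^{n-j}Y_1^j$.

The substitution $\uY=g^{-1}\ue(T)$ identifies these forms with the
elements of $\cK[T]_{\le n}$. At $T=\xi$ we have $\uY=(1,0)^t$, so
$P(\xi)=P[0]$.

\begin{lemma}\label{lemma:int}
There is $\lambda\in\bC^*$ with
$\lambda^n\cM\subset\overline\cR[T]_{\le n}$. Moreover
$A\subset\overline\cR$.
\end{lemma}

\begin{proof}
The matrix $K$ has trace $0$ and determinant $\Delta$. So
$K^t\uv=\omega\uv$ for some non-zero $\uv\in\Qbar^2$. Then
$g^t\uv=\lambda\uw$ with $\lambda=\ue(\xi)^t\uv\ne0$. By
\eqref{eq:g}, the sequences
\[
 \tr(\uy_{6k+i}S),\quad\ue(T)^tS\uy_{6k+i}\uv,\quad
 \ue(T)^tJ\uy_{6k+i}\uv
\]
have expansions $t_i$, $\lambda\Lambda_i$ and $\lambda\Lambda_i^*$.
\end{proof}

Let $\cM(\delta,\tau)$ be the $\Qbar$-space of all $P\in\cM$ such
that each exponent $\beta$ of each $P[j]$ satisfies $\beta\le\delta$
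and $|\bar\beta|\le\tau$.

\begin{lemma}\label{lemma:dim}
We have $\dim\cM(\delta,\tau)\ge(n+1)(N(\delta,\tau)-c_n)$.
\end{lemma}

\begin{proof}
Let $\alpha\le\delta$ be as in \eqref{eq:rep} and let $0\le j\le n$.
By Proposition \ref{prop:strip}, the product
\[
 \Lambda^*_{i_1}\cdots\Lambda^*_{i_j}\,
 \Lambda_{i_{j+1}}\cdots\Lambda_{i_n}\,t_{i_{n+1}}\cdots t_{i_s}
\]
lies in $\cM(\delta,\tau)$. Its leading term is
$\pm U^\alpha Y_0^{n-j}Y_1^j$. Taking one product for each pair
$(\alpha,j)$ gives a linearly independent family.
\end{proof}

\subsection{Successive minima}
For $q\ge0$ and $0\le j\le n$, let $L_j(q)$ be the least $L$ such
that $j+1$ linearly independent $P\in\bZ[T]_{\le n}$ satisfy
$\|P\|\le e^L$ and $|P(\xi)|\le e^{L-q}$. Up to normalization, these
are the functions of Schmidt and Summerer \cite{SS}. They are
non-decreasing and $1$-Lipschitz. Minkowski's second theorem and the
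definition of $w_n$ give
\begin{equation}\label{eq:Mink}
 \sum_{j=0}^nL_j(q)=q+O(1)\et
 \liminf_{q\to\infty}\frac{L_0(q)}q=\frac1{w_n(\xi)+1}.
\end{equation}
For $P\in\cK[T]_{\le n}$, put
\[
 L(P,q)=\max\{\nu(P[0])+q,\ \nu(P[1]),\dots,\nu(P[n])\}.
\]
Let $\ell_j(q)$ be the infimum of the $L$ such that $\cM$ contains
$j+1$ elements $P$, linearly independent over $\cK$, with
$L(P,q)\le L$. These functions are also non-decreasing and
$1$-Lipschitz. We have $\ell_j(q)\ge0$ by Lemma \ref{lemma:int} and
\eqref{eq:Liouville}. The forms $\Lambda_i^{n-j}(\Lambda_i^*)^j$ with
$i\to-\infty$ show that $\ell_n(q)\le q$.

\begin{theorem}\label{thm:minima}
For each $q>0$ and $j=0,\dots,n$, we have
\[
 \lim_{k\to\infty}\frac{L_j(q\log H_k)}{\log H_k}=\ell_j(q),\quad
 \ell_j(\gamma q)=\gamma\ell_j(q),\quad
 \ell_0(q)+\dots+\ell_n(q)=q.
\]
Moreover $(w_n(\xi)+1)^{-1}=\min_{q>0}\ell_0(q)/q$. In particular,
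$w_n(\xi)$ depends only on $n$ and $\Delta$.
\end{theorem}

\begin{proof}
We first show that $\sum_j\ell_j(q)\le q$. By continuity we may
assume that $q\in\bZ[\gamma]$. Let $V$ be the space of
$P\in\cM(q,\tau)$ with $\nu(P[0])\le0$. It is defined by $N(q,\tau)$
linear conditions, so
\[
 \dim V\ge nN(q,\tau)-(n+1)c_n.
\]
For non-zero $P\in V$, the number $\beta=L(P,q)$ is the leading
exponent of the vector $(U^qP[0],P[1],\dots,P[n])$. It lies in
$\bZ[\gamma]\cap[0,q]$, and $|\bar\beta|\le\tau+|\bar q|$. Vectors
whose leading coefficients are linearly independent in $\Qbar^{n+1}$
are linearly independent over $\cK$. So, when $V$ is filtered by
$L(\cdot,q)$, the graded piece of index $\beta$ has dimension at most
the number of $j$ with $\ell_j(q)\le\beta$. Summing over $\beta$ with
Proposition \ref{prop:disc}, we find
\[
 \dim V\le\frac{2\tau}{\sqrt5}\sum_{j=0}^n(q-\ell_j(q))+o(\tau).
\]
Letting $\tau\to\infty$ gives $nq\le\sum_j(q-\ell_j(q))$, as claimed.

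Now let $q,\epsilon>0$. Choose $P_0,\dots,P_n\in\cM$, linearly
independent over $\cK$, with
\begin{equation}\label{eq:near}
 L(P_j,q)\le\ell_j(q)+\epsilon\qquad(0\le j\le n).
\end{equation}
Write $\lambda^nP_j=\sum_lb_lQ_{j,l}$, where
$Q_{j,l}\in\cR[T]_{\le n}$ and the $b_l\in\Qbar$ are linearly
independent over $\bQ$. By \eqref{eq:descent} with $k=\bQ(\xi)$, we
have $L(Q_{j,l},q)\le L(P_j,q)$. By multilinearity we can select one
$Q_{j,l}$ for each $j$ so that their determinant is a non-zero
element of $\cR$. By Proposition \ref{prop:Q}, the terms of that
determinant are eventually non-zero. After clearing a fixed
denominator, the selected polynomials thus give $n+1$ linearly
independent integer polynomials for each large $k$. As $\epsilon$ is
arbitrary, we obtain
\[
 \limsup_{k\to\infty}L_j(q\log H_{6k})/\log H_{6k}\le\ell_j(q).
\]
By \eqref{eq:Mink}, the sum of these ratios over $j$ tends to $q$.
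Hence each ratio tends to $\ell_j(q)$, and $\sum_j\ell_j(q)=q$.

The shifted sequence $(\ux_{k+1})_k$ is normalized, with $S$ replaced
by $-S$ and $\rho_k$ by $-\rho_{k+1}$. This leaves $\Delta$
unchanged, and so also the $\ell_j$. The limit is therefore the same
in each class of $k$ modulo $6$. Since
$\log H_{k+1}=\gamma\log H_k+O(1)$, we get
$\ell_j(\gamma q)=\gamma\ell_j(q)$. By the Lipschitz property the
convergence is locally uniform in $q$, and the formula for $w_n(\xi)$
follows from \eqref{eq:Mink}.
\end{proof}

\subsection{Beyond Dirichlet's exponent}

\begin{theorem}\label{thm:wn}
Let $\xi$ be any extremal number and let $n\ge2$. Then $w_n(\xi)>n$.
More precisely, let $\delta>0$ with $2\delta\notin\bZ[\gamma]$. There
is $\epsilon>0$ such that, for each large $k$, some non-zero
$P\in\bZ[T]_{\le n}$ satisfies
\[
 \|P\|\le H_k^{\delta}\et|P(\xi)|\le H_k^{-n\delta-\epsilon}.
\]
\end{theorem}

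\begin{proof}
Put $q=(n+1)\delta$. By Theorem \ref{thm:minima}, it suffices to show
that $\ell_0(q)<\delta$. By Proposition \ref{prop:disc}, we can fix
$\tau$ so that $N=N(\delta,\tau)$ and $N'=N(n\delta,\tau)$ satisfy
\[
 |nN-N'|>(n+1)(c_n+1).
\]
Each of the intervals $[-n\delta,\delta]$ and $[-\delta,n\delta]$
contains exactly $N+N'+1$ points $\beta\in\bZ[\gamma]$ with
$|\bar\beta|\le\tau$.

Suppose that $nN>N'$. Then Lemma \ref{lemma:dim} gives
$\dim\cM(\delta,\tau)>N+N'+1$. So some non-zero
$P\in\cM(\delta,\tau)$ has $\nu(P[0])<-n\delta$. As
$\delta\notin\bZ[\gamma]$, we also have $\nu(P[j])<\delta$ for all
$j$. Thus $L(P,q)<\delta$.

Suppose now that $nN<N'$. Then
$\dim\cM(n\delta,\tau)>n(N+N'+1)+1$. So there are a non-zero
$P\in\cM(n\delta,\tau)$ and $\epsilon>0$ with
\[
 \nu(P[j])\le-\delta-\epsilon\quad(0\le j<n)\et
 \nu(P[n])\le n\delta-\epsilon.
\]
The derivative $P^{(j)}(\xi)$ is a complex linear combination of
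$P[0],\dots,P[j]$, so it satisfies the same bound as $P[j]$. Consider
the classical apolar pairing
\[
 \langle P,Q\rangle=\sum_{j=0}^n(-1)^jP^{(j)}(T)\,Q^{(n-j)}(T)
\]
on $\cK[T]_{\le n}$. Its derivative in $T$ vanishes, and evaluation
at $T=0$ shows that it is non-degenerate. Let $Q\in\cM$ with
$L(Q,q)<\delta+\epsilon$. Then $\nu(Q(\xi))<-n\delta+\epsilon$ and
$\nu(Q^{(j)}(\xi))<\delta+\epsilon$ for all $j$. Evaluating at
$T=\xi$, we get $\nu(\langle P,Q\rangle)<0$. But
$\lambda^{2n}\langle P,Q\rangle\in\overline\cR$, so
$\langle P,Q\rangle=0$ by \eqref{eq:Liouville}. Thus all these $Q$
lie in a hyperplane, and $\ell_n(q)\ge\delta+\epsilon$. Since
$\sum_j\ell_j(q)=(n+1)\delta$, we again have $\ell_0(q)<\delta$.
\end{proof}

The theorem fails for $n=1$, since $w_1(\xi)=1$. Some restriction on
$\delta$ is also needed. Indeed $\widehat w_3(\xi)=3$ by
\cite[Theorem 2.1]{Sch}, so that, for $n=3$, we have $\ell_0(q)=q/4$
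for some $q>0$.

\section{Combinatorial study}
\label{sec:comb}

\subsection{Proof of Proposition \ref{prop:rep}}
We begin with a variant of \cite[Proposition 4.1]{RV}. Embed
$\bZ[\gamma]$ in $\bR^2$ by $\beta\mapsto(\beta,\bar\beta)$. The
point $\gamma^i$ has slope $(-1)^i\gamma^{-2i}$. So the cones spanned
by $\gamma^i$ and $\gamma^{i+2}$ cover the open first quadrant as $i$
runs through the even integers, and the open fourth quadrant as $i$
runs through the odd ones. Each pair $\gamma^i,\gamma^{i+2}$ is a
basis of $\bZ[\gamma]$. Hence every $\alpha>0$ can be written as
\[
 \alpha=a\gamma^i+b\gamma^{i+2},\quad\text{with}\quad
 |\bar\alpha|=a\gamma^{-i}+b\gamma^{-i-2},
\]
for integers $i$, $a\ge1$ and $b\ge0$. Assume $|\bar\alpha|\le\tau$.
If $a+b\ge n$, this is a representation \eqref{eq:rep}. Otherwise,
replace one term $\gamma^i$ by the equal sum
\[
 \gamma^{i-1}+\gamma^{i-3}+\dots+\gamma^{i-2n+1}+\gamma^{i-2n}.
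\]
This gives \eqref{eq:rep} unless
$\gamma^{-i}\le\tau<(n+(n+1)\gamma^{2n})\gamma^{-i}$. Together with
$a+b<n$, this leaves a number of triples $(i,a,b)$ which is bounded
in terms of $n$. \qed

\subsection{Proof of Proposition \ref{prop:disc}}
For $\beta=p+m\gamma$, we have $\bar\beta=\beta-m\sqrt5$. Let
$\varphi$ be a step function with compact support, and put
$\psi(x)=\sum_{p\in\bZ}\varphi(x+p)$. Then
\begin{equation}\label{eq:rot}
 \sum_{|\bar\beta|\le\tau}\varphi(\beta)
 =\sum_{|m|\le\tau/\sqrt5}\psi(m\gamma)+O(1).
\end{equation}
The first assertion follows from the equidistribution of $m\gamma$
modulo $1$.

The second assertion belongs to the circle of the theorems of Kesten
\cite{Ke} and Oren \cite{Or} on bounded remainders. We prove it by
the method of Petersen \cite{Pe}. Take
$\varphi=n\mathbf1_{[-\delta,\delta]}-\mathbf1_{[-n\delta,n\delta]}$.
The left side of \eqref{eq:rot} is then
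$2(nN(\delta,\tau)-N(n\delta,\tau))+n-1$. Suppose that it is bounded.
As $\psi$ is even, the sums $\sum_{m=1}^r\psi(m\gamma)$ are bounded.
By taking differences, the step functions
$\sum_{m=1}^r\psi(x+m\gamma)$ are uniformly bounded on the dense set
$\{\gamma,2\gamma,\dots\}+\bZ$, and hence almost everywhere. By
Parseval's identity,
\[
 \sum_{h\ge1}|\widehat\psi(h)|^2
 \frac{\sin^2(\pi rh\gamma)}{\sin^2(\pi h\gamma)}\ll1,
 \qquad\widehat\psi(h)=
 \frac{n\sin(2\pi h\delta)-\sin(2\pi nh\delta)}{\pi h}.
\]
Averaging over $r$ shows that
$\sum_h|\widehat\psi(h)/\sin(\pi h\gamma)|^2$ converges. For
$h=f(j)$, the numbers $h|\sin(\pi h\gamma)|$ are bounded. So
$n\sin x_j-\sin nx_j\to0$, where $x_j=2\pi f(j)\delta$.

Since $n\ge2$, we have $|\sin nx|<n|\sin x|$ for $x\notin\pi\bZ$.
Hence $2\delta f(j)=p_j+o(1)$ with integers $p_j$. For large $j$,
these integers satisfy the Fibonacci recurrence, so
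$p_j=af(j)+bf(j+1)$ with fixed $a,b\in\bZ$. Dividing by $f(j)$ gives
$2\delta=a+b\gamma\in\bZ[\gamma]$. \qed

\section{Application to a dimension estimate}
\label{sec:applic}

Let $V_d(\delta)$ be the $\bQ$-space of all $\gA\in\cR_{\le d}$ with
$|\gA|\ll\gH^\delta$. For $t>0$, define
\begin{equation}\label{eq:Psi}
 \Psi(t)=\sum_{i\ge0}\frac4{f(i)f(i+2)}
 \iint\sum_{j=0}^2\frac{\mu_j}{f(i+j)}\,d\mu_0\,d\mu_2,
\end{equation}
where the integral is taken over $\mu_0,\mu_1,\mu_2\ge0$ with
$\sum_j\mu_j=1$ and $\sum_j\mu_j\gamma^{-i-j}/f(i+j)\le t$.

\begin{theorem}
For every extremal number, every $d\ge1$ and every $\delta>0$,
\[
 \dim V_d(\delta)=1+d^3\Psi(\delta/d)+O(d\delta),
\]
with an absolute implied constant. As $t\to0$,
\[
 \Psi(t)=\frac2{5^{1/4}}
 \Big(\zeta-\frac{\zeta^3}{3\gamma^3}\Big)t^{3/2}+O(t^{5/2}),
\]
where $\zeta=y^{1/2}+y^{-1/2}$ and $y$ is the number of the form
$\gamma^{2j}t/\sqrt5$ $(j\in\bZ)$ in $[1/\gamma,\gamma)$.
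\end{theorem}

Thus $\dim V_d(\delta)/(d\delta)^{3/2}$ has no limit as
$d\delta\to\infty$ and $\delta/d\to0$. Its limit points fill an
interval whose ends are close to $1.8330$ and $1.8352$.

\begin{proof}
By Proposition \ref{prop:Q}, the dimension is the sum of
$2s_d(\alpha)+1$ over the $\alpha\in E_d$ with $\alpha\le\delta$. By
the combinatorial Corollary 4.9 of \cite{RV}, the non-zero
$\alpha\in E_d$ correspond bijectively, through
$\alpha=\gamma^{-i}(a+b/\gamma+c/\gamma^2)$, to the integers
$i,b,c\ge0$ and $a\ge1$ with
\[
 b^*-2<b\le b^*,\quad\text{where}\quad
 b^*=\frac{d-af(i)-cf(i+2)}{f(i+1)},
\]
and then $s_d(\alpha)=a+b+c$.

Fix $i$ and put $\varrho=d/f(i)$. Let $\mathcal P_i$ be the polygon
of real pairs $(a,c)$ with $a,b^*,c\ge0$ and
$a+b^*/\gamma+c/\gamma^2\le\gamma^i\delta$. We claim that the
contribution of $i$ to the dimension is
\begin{equation}\label{eq:contrib}
 4\iint_{\mathcal P_i}(a+b^*+c)\,da\,dc+O(\varrho^2).
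\end{equation}
If $\varrho<1$, the contribution is zero and the integral is
$O(\varrho^3)$. Let $\varrho\ge1$. All relevant $a,b,c$ are
$O(\varrho)$, and the four affine functions defining $\mathcal P_i$
have gradients of norm $\asymp1$. So, with $O(\varrho)$ exceptions,
an integer pair $(a,c)$ contributes $4(a+b^*+c)+O(1)$ if it lies in
$\mathcal P_i$, and nothing otherwise. Comparing sum and integral
gives the claim.

Both the contribution and the integral vanish unless
$\delta\gg d\gamma^{-2i}$, because $a+b+c\ge d/(3f(i+2))$ in the sum
and $a+b^*+c\ge d/f(i+2)$ in the integral. In that case
$\varrho^2\ll d\delta$. So the errors in \eqref{eq:contrib} add up to
$O(d\delta)$. The substitution $\mu_0=af(i)/d$, $\mu_2=cf(i+2)/d$
now gives the first formula.

Let $\Psi_1$ be defined by \eqref{eq:Psi} with each $f(m)$ replaced
by $\gamma^m$ and with $i$ running through $\bZ$. Then
$\Psi_1(\gamma^2t)=\gamma^3\Psi_1(t)$. Let $\gamma^{-2}\le t\le1$,
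and put $x=1-t$ and $x'=t-\gamma^{-2}$. The full triangles with
$i\ge0$ contribute $\sum_{i\ge0}\frac43\gamma^{-3i-2}=\frac23$. From
the triangle $i=0$ we must remove the corner at $\mu_0=1$, which
takes the fractions $\gamma x$ and $\gamma^2x/\sqrt5$ of the edges
towards $\mu_1=1$ and $\mu_2=1$. From the triangle $i=-1$ we must add
the corner at $\mu_2=1$, which takes the fractions $\gamma x'$ and
$x'/\sqrt5$ of the edges towards $\mu_1=1$ and $\mu_0=1$. The terms
with $i\le-2$ vanish. Evaluating the integrand at the centroids, we
find
\begin{align*}
 \Psi_1(t)&=\frac23-\frac{2\gamma x^2}{\sqrt5}
 \Big(1-\frac x{\sqrt5}\Big)+\frac{2x'^2}{\sqrt5}
 \Big(1+\frac{\sqrt5+\gamma}{3\sqrt5}\,x'\Big)\\
 &=\frac2{15\gamma^3}\big(-1+6\gamma y+6\gamma y^2-y^3\big)
 =\frac{2\,t^{3/2}}{15\gamma^{3/2}}\big(3\gamma^3\zeta-\zeta^3\big),
\end{align*}
with $y=\gamma t$ and $\zeta=y^{1/2}+y^{-1/2}$.

Finally, put $\kappa=\gamma/\sqrt5$. Only indices with
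$\gamma^{-2i}\ll t$ contribute to \eqref{eq:Psi}, and for these
$f(i+j)=\kappa\gamma^{i+j}(1+O(t))$. By monotonicity and the formula
for $\Psi_1$, we get
$\Psi(t)=\kappa^{-3}\Psi_1(\kappa t)(1+O(t))$. This is the second
formula.
\end{proof}

\section{A complementary result}
\label{sec:complement}

\begin{theorem}\label{thm:field}
For every extremal number $\xi$ and every $n\ge2$, we have
$w_n(\xi)\in\bQ(\sqrt5)$.
\end{theorem}

We keep the notation of Section \ref{sec:poly} and put
$K'=J^{-1}S'$, so that $K'^2=-\Delta$ and $M'_i=J(K'+(-1)^i)$. The
matrices $W_i=Z_iM'_i$ have determinant $1$ and trace $t_i$. By
\eqref{eq:z}, they satisfy $W_{i+2}=W_{i+1}W_i$ and
\begin{equation}\label{eq:comm}
 (W_0W_1)^{-1}W_1W_0=(M'_1)^{-1}M'_0=(\Delta-1-2K')/D.
\end{equation}
So Fricke's trace identities give
\[
 t_{i+3}=t_{i+2}t_{i+1}-t_i\et
 t_0^2+t_1^2+t_2^2-t_0t_1t_2=4-4/D.
\]
As $\nu(t_0)=1$ and $\nu(t_1)=\gamma$, the series $t_0,t_1$ are
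algebraically independent. Thus $A=\Qbar[t_0,t_1,t_2]$ is the
coordinate ring of the above irreducible cubic surface. This surface
has finitely many singular points, so $A$ is normal.

\begin{lemma}\label{lemma:ideal}
For each non-zero ideal $\ga$ of $A$, the number
$h(\ga)=\inf\{\nu(a)\,;\,0\ne a\in\ga\}$ belongs to $\bQ(\sqrt5)$.
\end{lemma}

\begin{proof}
We have $h(\ga)\ge0$ by \eqref{eq:Liouville}. Let $\tilde\ga$ be the
divisorial closure of $\ga$. The annihilator of $\tilde\ga/\ga$ has
finite codimension in $A$. For each $i_0$, it therefore contains a
non-zero linear combination of the $t_i$ with $i\le i_0$. Hence
$h(\tilde\ga)\le h(\ga)\le h(\tilde\ga)+\gamma^{i_0}$ for all
$i_0\in\bZ$, and we may assume that $\ga$ is divisorial.

By Proposition \ref{prop:exp}, the map
$\sigma\colon U^\beta\mapsto U^{\gamma\beta}$ sends $t_i$ to
$t_{i+1}$. It is thus an automorphism of $A$, and it multiplies $\nu$
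by $\gamma$. Its cube is the product of the involution
$t_0\mapsto t_1t_2-t_0$ and of the two analogous ones. Each of these
exchanges the sheets of a finite double cover of the affine plane,
and so acts as $-1$ on the divisor class group of $A$. Therefore
$\sigma^6\ga=b\ga$ for some $b$ in the fraction field of $A$. This
gives $(\gamma^6-1)h(\ga)=\nu(b)\in\bZ[\gamma]$.
\end{proof}

\begin{lemma}\label{lemma:det}
There is $\varpi\in\cK^*$ such that the determinant of any $n+1$
elements of $\cM$ lies in $\varpi A$.
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, $\cO=A+AW_0+AW_1+AW_1W_0$ is a ring
containing all $W_i^{\pm1}$. By \eqref{eq:comm} it contains $K'$, and
hence also $Z_iJ=W_i(K'+(-1)^i)^{-1}$. So $\Lambda_i$ and
$\Lambda_i^*$ lie in $\uY^tJ\cO\uw'$, where $\uw'=J^{-1}\uw$. The
matrix $C=K'+\omega=(\omega,1)^t(1,\omega)$ annihilates $\uw'$, and
so does $Z_0JC$. These two elements of $\cO$ are linearly independent
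over $\cK$, because $Z_0J(\omega,1)^t$ has leading term $U(1,0)^t$.
Thus the finitely generated $A$-module $\cO\uw'$ has rank at most
$2$. It follows that all $\Lambda_i,\Lambda_i^*$ lie in $AF_0+AF_1$
for two linear forms $F_0,F_1$ over $\cK$. Then
$\cM\subset\sum_jAF_0^{n-j}F_1^j$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:field}]
Put $\mu=(w_n(\xi)+1)^{-1}$. By Theorem \ref{thm:minima}, we have
$\ell_0(q)\ge\mu q$ for all $q>0$, with equality at some $q_0$. If
$\mu=0$, then $\ell_0$ vanishes identically, by monotonicity and
self-similarity. This would give $L_0(q)=o(q)$, against
\eqref{eq:DS}. With Theorem \ref{thm:wn}, we get
$0<\mu<1/(n+1)$. So there is $r$ with $1\le r\le n$ and
\[
 \ell_0(q_0)=\dots=\ell_{r-1}(q_0)<\ell_r(q_0).
\]
Let $V$ be the $\cK$-span of the $P\in\cM$ with
$L(P,q_0)<\ell_r(q_0)$. It has dimension $r$. Consider the $A$-module
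generated by the exterior products of $r$ elements of $\cM\cap V$.
Exterior multiplication by $n+1-r$ fixed elements of $\cM$ that span
a complement of $V$ embeds it in $\varpi A$, by Lemma
\ref{lemma:det}. So this module is $\ga\Omega$, for a non-zero ideal
$\ga$ of $A$ and a generator $\Omega$ of $\bigwedge^rV$.

Extend $L(\cdot,q)$ to exterior powers as the maximum of $\nu$ on the
Pl\"ucker coordinates, with $q$ added for those that involve the
index $0$. This function is subadditive under exterior products, and
\[
 L(\Omega,q)=\max\{\nu_1,\nu_2+q\}\quad\text{with}\quad
 \nu_1,\nu_2\in\bZ[\gamma]\cup\{-\infty\}.
\]
Let $q$ be close to $q_0$, let $\epsilon>0$ be small, and choose
$P_0,\dots,P_n$ as in \eqref{eq:near}. Then $P_0,\dots,P_{r-1}$ span
$V$, so
\[
 h(\ga)+L(\Omega,q)\le\sum_{j<r}(\ell_j(q)+\epsilon).
\]
On the other hand, let $0\ne a\in\ga$. By Lemma \ref{lemma:int}, the
coordinate of $a\Omega\wedge P_r\wedge\dots\wedge P_n$ is a non-zero
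complex multiple of a non-zero element of $\overline\cR$. So
\eqref{eq:Liouville} gives
\[
 q\le\nu(a)+L(\Omega,q)+\sum_{j\ge r}(\ell_j(q)+\epsilon).
\]
Since $\sum_j\ell_j(q)=q$, we conclude that, near $q_0$,
\[
 \ell_0(q)+\dots+\ell_{r-1}(q)=h(\ga)+\max\{\nu_1,\nu_2+q\}.
\]
The left side is at least $r\mu q$, with equality at $q_0$, and
$0<r\mu<1$. So the right side changes slope at $q_0$. Hence
$q_0=\nu_1-\nu_2$ and $r\mu=(h(\ga)+\nu_1)/(\nu_1-\nu_2)$. By Lemma
\ref{lemma:ideal}, this number lies in $\bQ(\sqrt5)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} B.~Adamczewski and Y.~Bugeaud, Mesures de transcendance
et aspects quantitatifs de la m\'ethode de
Thue--Siegel--Roth--Schmidt, \textit{Proc.\ London Math.\ Soc.}
\textbf{101} (2010), 1--26.

\bibitem{AR} B.~Adamczewski and T.~Rivoal, Irrationality measures for
some automatic real numbers, \textit{Math.\ Proc.\ Cambridge Philos.\
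Soc.} \textbf{147} (2009), 659--678.

\bibitem{Ca} S.~Cantat, Bers and H\'enon, Painlev\'e and
Schr\"odinger, \textit{Duke Math.\ J.} \textbf{149} (2009), 411--460.

\bibitem{DS} H.~Davenport and W.~M.~Schmidt, Approximation to real
numbers by algebraic integers, \textit{Acta Arith.} \textbf{15}
(1969), 393--416.

\bibitem{Ke} H.~Kesten, On a conjecture of Erd\H os and Sz\"usz
related to uniform distribution mod~1, \textit{Acta Arith.}
\textbf{12} (1966), 193--212.

\bibitem{Or} I.~Oren, Admissible functions with multiple
discontinuities, \textit{Israel J.\ Math.} \textbf{42} (1982),
353--360.

\bibitem{Pe} K.~Petersen, On a series of cosecants related to a
problem in ergodic theory, \textit{Compositio Math.} \textbf{26}
(1973), 313--317.

\bibitem{Ra} D.~Roy, Approximation simultan\'ee d'un nombre et de son
carr\'e, \textit{C.~R.\ Acad.\ Sci.\ Paris} \textbf{336} (2003),
1--6.

\bibitem{Rb} D.~Roy, Approximation to real numbers by cubic algebraic
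integers I, \textit{Proc.\ London Math.\ Soc.} \textbf{88} (2004),
42--62.

\bibitem{Rd} D.~Roy, Diophantine approximation in small degree, in
\textit{Number theory}, CRM Proc.\ Lecture Notes \textbf{36} (2004),
269--285; arXiv:math/0303150.

\bibitem{Rm} D.~Roy, A measure of transcendence for singular points
on conics, arXiv:1809.03642.

\bibitem{Rx} D.~Roy, Extremal numbers and multi-parametric geometry
of numbers, arXiv:2602.01488.

\bibitem{RV} D.~Roy and \'E.~Villani, On the ring of approximation
triples attached to a class of extremal real numbers,
arXiv:0804.0865.

\bibitem{RZ} D.~Roy and D.~Zelo, Measures of algebraic approximation
to Markoff extremal numbers, arXiv:1001.1293.

\bibitem{Sch} J.~Schleischitz, Approximation to an extremal number,
its square and its cube, arXiv:1602.04731.

\bibitem{SS} W.~M.~Schmidt and L.~Summerer, Parametric geometry of
numbers and applications, \textit{Acta Arith.} \textbf{140} (2009),
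67--91.

\end{thebibliography}

\end{document}
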